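\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\bU}{\mathbf U}
\newcommand{\dU}{\dot{\mathbf U}}
\newcommand{\Ui}{\mathbf U^\imath}
\newcommand{\dUi}{\dot{\mathbf U}^\imath}
\newcommand{\one}{\mathbf 1}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ant}{\mathsf S}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Hom}{Hom}
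\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\het}{ht}

\title{Homogeneity of quantum symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finitely generated equivariant module over the quantized coordinate algebra of a symmetric space $G/K$ is projective. The ground field is arbitrary of characteristic different from $2$, and the quantum parameter has infinite order or odd order (prime to $3$ in type $G_2$). As consequences, the quantized coordinate algebra of $G$ is faithfully flat over that of $G/K$, and the latter has global dimension $\dim G/K$. For a parameter of infinite order, we deduce that finite-dimensional modules over the quantum group are completely reducible over the iquantum group, with the classical branching rules.
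\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $G$ be a connected semisimple group in characteristic different from $2$, and let $K$ be the fixed subgroup of an involution $\theta$. Then $S=G/K$ is a smooth affine variety \cite{Ri77} and the map $G\to S$ is faithfully flat. Equivariant coherent sheaves on $S$ are vector bundles, and they correspond to representations of $K$. Smoothness, flatness and local freeness all come from the transitivity of the action of $G$.

A quantum group has too few points for such arguments, and homogeneity becomes a property to be proved. Following Takeuchi \cite{Ta79}, Masuoka--Wigner \cite{MW94} and M\"uller--Schneider \cite{MS99}, a coideal subalgebra is called a \emph{quantum homogeneous space} if the ambient Hopf algebra is faithfully flat over it. This is the standing hypothesis in the homological study of coideal subalgebras; see \cite{Kr12}.

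For the quantization of $S$ attached to a quantum symmetric pair $(\bU,\Ui)$, the usual route to homogeneity is the complete reducibility of $\bU$-modules over $\Ui$. Letzter \cite{Let02} proved complete reducibility using positive definite forms. This method needs an ordered field, so it applies to transcendental or positive real $q$ in characteristic zero. Other values of $q$ of infinite order were treated for the Podle\'s spheres in \cite{MS99}, and for type AIII in characteristic zero by Hoshino--Watanabe \cite{HW26}. Both papers allow all values of the coideal parameters. For quantized conjugacy classes of classical groups, Mudrov \cite{Mu22} obtained semisimplicity away from exceptional values of $q$. In the recent paper \cite{IBS}, complete reducibility appears as an assumption on the parameters.

Bao--Song \cite{BS24} constructed an integral form of the quantum symmetric space from the icanonical bases of Bao--Wang \cite{BW18}. Hence there is a coideal subalgebra $\cO_k[S]\subset\cO_k[G]$ for every field $k$ and every $q\in k^\times$. At complex roots of unity of odd order, Song--Zhang \cite{SZ26} showed that it is finite projective over a central copy of the classical coordinate algebra.

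\subsection{Goal}

Our aim is to prove the homogeneity of $\cO_k[S]$ in all types, without positivity and without restriction to characteristic zero. We call a pair $(k,q)$ \emph{admissible} if $\operatorname{char}k\ne2$ and one of the following holds:
\begin{itemize}
\item $q$ has infinite order;
\item $q$ has odd order, which is prime to $3$ if $G$ has a factor of type $G_2$.
\end{itemize}
Throughout, the parameters of $\Ui$ are those used in \cite{BS24} to define the integral form.

\subsection{Equivariant modules}

An \emph{equivariant module} is a left $\cO_k[S]$-module with a compatible left coaction of $\cO_k[G]$. Its \emph{fibre} is $M/\cO_k[S]^+M$, where $\cO_k[S]^+$ is the kernel of the counit. The fibre is a right module over the modified iquantum group $\dUi_k$.

\begin{introthm}[Theorems~\ref{thm:proj} and~\ref{thm:ff}; Corollary~\ref{cor:equiv}]\label{thm:A}
Let $(k,q)$ be admissible.
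\begin{enumerate}
\item Every finitely generated equivariant module is projective over $\cO_k[S]$.
\item $\cO_k[G]$ is faithfully flat over $\cO_k[S]$ on both sides.
\item Taking the fibre is an equivalence from finitely generated equivariant modules to the right $\dUi_k$-modules that are subquotients of finite-dimensional $\cO_k[G]$-comodules.
\end{enumerate}
\end{introthm}

\subsection{Global dimension}

The next result is the counterpart of the smoothness of $S$.

\begin{introthm}[Proposition~\ref{prop:noeth} and Theorem~\ref{thm:gldim}]\label{thm:B}
The algebra $\cO_k[S]$ is noetherian for every pair $(k,q)$. If $(k,q)$ is admissible, then its global dimension is $\dim S$.
\end{introthm}

\subsection{Complete reducibility}

For $q$ of infinite order, the finite-dimensional representations of the quantum group behave classically over every field \cite{APW91}. We extend this to the restriction from $\bU$ to $\Ui$.

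\begin{introthm}[Theorems~\ref{thm:cr} and~\ref{thm:branch}]\label{thm:C}
Assume that $\operatorname{char}k\neq2$ and that $q$ is not a root of unity.
\begin{enumerate}
\item Every finite-dimensional $\bU_k$-module of type $1$ is semisimple over $\Ui_k$ and over $\dUi_k$.
\item If $k$ is algebraically closed, the simple $\dUi_k$-modules that occur are in bijection with the irreducible representations of the complex group $K$. The bijection preserves dimensions and branching multiplicities.
\end{enumerate}
\end{introthm}

Already for $SL_2/SO_2$, Theorem~\ref{thm:A} fails in characteristic $2$ and at $q=\sqrt{-1}\in\CC$; see Section~\ref{sec:examples}. We do not determine for which symmetric spaces it holds at the non-admissible pairs.

\subsection{Reduction to roots of unity}

The proof of Theorem~\ref{thm:A} starts at roots of unity. There we use the Frobenius center of \cite{SZ26}. The fibre of $\cO_k[S]$ at the base point of $S$ is a finite-dimensional coideal subalgebra, to which Skryabin's freeness theorem \cite{Sk07} applies. This gives projectivity at one point, and equivariance spreads it over $S$.

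A parameter of infinite order reduces to a root of unity of odd order at a suitable discrete valuation. We lift projectivity from the residue field using Steinberg modules, which play the same role as in Haboush's proof of geometric reductivity \cite{Ha75}. Finally, the localization theorem of \cite{SZ26} lets us compare equivariant modules with $\dUi_k$-modules.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects the results we need. Section~\ref{sec:noeth} proves the noetherian property. Projectivity is established at roots of unity in Section~\ref{sec:root} and in general in Section~\ref{sec:lift}. Section~\ref{sec:hom} treats flatness and global dimension, and Section~\ref{sec:rep} treats representations of the iquantum group.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quantized coordinate algebras}

Let $X$ be the weight lattice of $G$ and $X^+$ the set of dominant weights. Let $\rho$ and $\rho^\vee$ be the half sums of the positive roots and coroots. Put $\het\lambda=\langle2\rho^\vee,\lambda\rangle$.

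Let $\bU$ be the quantum group over $\Q(v)$, with counit $\eta$ and with the conventions of \cite{Lus94}. Thus $\Delta(E_i)=E_i\otimes1+K_i\otimes E_i$. Put $\Lambda=\Z[v^{\pm1}]$. For a commutative $\Lambda$-algebra $R$, we write $q$ for the image of $v$, and $\dU_R$ for the modified quantum group with divided powers. Let $H_R=\cO_R[G]$ be the Hopf algebra of linear forms on $\dU_R$ that vanish on almost all canonical basis elements \cite{Lus09}. It is free over $R$. Its counit is denoted by $\varepsilon$, and its antipode $\ant$ is bijective. We omit the subscript $R$ when it is understood, and we use Sweedler notation.

A \emph{comodule} is a left $H$-comodule. It is a right $\dU$-module by $m\cdot x=m_{(-1)}(x)m_{(0)}$. The anti-involution of \cite[19.1.1]{Lus94} preserves the coproduct and the integral form, so results on left modules and their tensor products apply to comodules.

Let $V_R(\lambda)$ be the Weyl module of highest weight $\lambda$, and let ${}^\omega V_R(\lambda)$ be its twist by the Chevalley involution $\omega$. We use three standard facts.
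\begin{itemize}
\item[(W1)] Let $k$ be a field in which $q$ has infinite order, or let $q=1$ and $\operatorname{char}k=0$. Then the Weyl modules are simple and all finite-dimensional unital $\dU_k$-modules are semisimple \cite{APW91}, \cite[6.26]{Ja96}.
\item[(W2)] Let $(k,q)$ be admissible, with $\operatorname{char}k=p>0$ and $q$ of finite order $\ell$. Then the Steinberg modules $V_k((\ell p^r-1)\rho)$, $r\geq0$, are simple \cite{AW92}.
\item[(W3)] Homomorphisms ${}^\omega V_R(\lambda)\otimes V_R(\lambda)\to Y$ correspond to vectors of weight $0$ in $Y$ that are killed by $E_i^{(m)}$ and $F_i^{(m)}$ for all $i$ and all $m>\langle\alpha_i^\vee,\lambda\rangle$ \cite[23.3.8]{Lus94}.
\end{itemize}

\subsection{Quantum symmetric spaces}

Let $(I=I_\circ\sqcup I_\bullet,\tau)$ be the Satake diagram of $\theta$. Let $w_0$ and $w_\bullet$ be the longest elements of the Weyl groups of $I$ and $I_\bullet$. Put
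\[
\breve X=(1-\theta)X,\qquad \breve X^+=\breve X\cap X^+,\qquad X_\imath=X/\breve X.
\]
The iquantum group $\Ui$ is generated by the elements
\[
B_i=F_i+\varsigma_iT_{w_\bullet}(E_{\tau i})K_i^{-1}\qquad(i\in I_\circ),
\]
the $E_j$ and $F_j$ with $j\in I_\bullet$, and the $K_\mu$ with $\theta\mu=\mu$. The parameters $\varsigma_i\in\pm v^\Z$ are as in \cite{BS24}. The modified form $\dUi_R$ has idempotents $\one_\zeta$, $\zeta\in X_\imath$, and acts on all comodules \cite{BW18}.

We follow the left--right conventions of \cite{SZ26} and set
\[
A_R=\cO_R[S]=\{a\in H_R\mid a(xy)=a(x)\eta(y)\text{ for }x\in\dU_R,\ y\in\dUi_R\}.
\]
By \cite{BS24}, we have $A_R=R\otimes A_\Lambda$. It is a subalgebra of $H_R$ with $\Delta(A)\subset H\otimes A$. If $k$ is algebraically closed of characteristic different from $2$ and $q=1$, then $A_k\subset H_k$ is the inclusion $k[G/K]\subset k[G]$. We also have
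\begin{equation}\label{eq:vanish}
(ah)(y)=\varepsilon(a)h(y)\qquad(a\in A,\ h\in H,\ y\in\dUi).
\end{equation}
Over $\Lambda$ this follows from $\Delta(\Ui)\subset\Ui\otimes\bU$, and the general case follows by base change.

Let $\nabla(\mu)$ be the comodule dual to the Weyl module of lowest weight $-\mu$. By \cite[Corollary~3.3 and Section~4]{BS24}, the Peter--Weyl filtration induces an algebra filtration of $A_\Lambda$ by subcomodules $F_nA_\Lambda$ with
\begin{equation}\label{eq:gr}
F_nA/F_{n-1}A\cong\bigoplus_{\mu\in\breve X^+,\ \het\mu=n}\nabla(\mu).
\end{equation}
These quotients are free, so the filtration is compatible with base change.

\begin{lemma}\label{lem:weights}
Over a field, $F_nA$ is the largest subcomodule of $A$ all of whose weights $\lambda$ satisfy $|\het\lambda|\le n$.
\end{lemma}

\begin{proof}
The weights of $F_nA$ satisfy the bound. A subcomodule not contained in $F_nA$ has a subquotient that is a nonzero subcomodule of some $\nabla(\mu)$ with $\het\mu>n$. A Weyl module is generated by its lowest weight vector, so this subquotient has the weight $-\mu$.
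\end{proof}

\subsection{The open Borel orbit}\label{sec:borel}

Let $\dU^{\geq0}$ be the span of the elements $x\one_\lambda$ with $x\in\bU^+$. Restriction to $\dU^{\geq0}$ maps $H$ onto a Hopf algebra $\cO[B]$. Let $\Gamma:A\to\cO[B]$ be the induced map. The PBW basis gives $\bU^+=\bU^+(w_0w_\bullet)\otimes\bU^+_\bullet$, where $\bU^+_\bullet$ is generated by the divided powers of the $E_j$, $j\in I_\bullet$.

The following results are \cite[Lemma~3.1, Proposition~3.3, Lemma~3.6 and Proposition~3.10]{SZ26}.
\begin{itemize}
\item[(B1)] $\dU$ is spanned by the products $x\one_\lambda y$ with $x\in\bU^+(w_0w_\bullet)$, $\lambda\in X$ and $y\in\dUi$.
\item[(B2)] For $\mu\in\breve X^+$ there is a unique $\psi_\mu\in A$ with $\psi_\mu(x\one_\lambda)=\eta(x)\delta_{\lambda,-\mu}$ for $x\in\bU^+$. Moreover $\psi_\mu\psi_\nu=\psi_{\mu+\nu}$.
\item[(B3)] The forms in $\cO[B]$ that are right invariant under $\bU^+_\bullet$ and under the idempotents $\one_\zeta$ form a subalgebra $\cO[B_\theta]$. It is the smash product of the quantum Schubert cell of $w_0w_\bullet$ with the group algebra of $\breve X$.
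\item[(B4)] The $\psi_\mu$ form a two-sided Ore set in $A$, and $\Gamma$ identifies the localization with $\cO[B_\theta]$.
\end{itemize}
These are proved over $\Lambda$ and remain valid after base change. For (B3), the reason is that both descriptions select the same subset of the dual PBW basis.

The element $\psi_\mu$ is an extremal vector of weight $-\mu$ in $F_nA_\Lambda$, where $n=\het\mu$. This weight does not occur in $F_{n-1}A_\Lambda$, and $\psi_\mu(\one_{-\mu})=1$. Hence the symbol of $\psi_\mu$ is a basis of the weight space $\nabla(\mu)_{-\mu}$.

\subsection{The Frobenius center}

\begin{proposition}\label{prop:Fr}
Let $(k,q)$ be admissible, with $k$ algebraically closed and $q$ of finite order $\ell$. There is an embedding of Hopf algebras $\Fr^*:k[G]\to H_k$ with central image. It multiplies weights by $\ell$ and maps $k[G/K]$ into $A_k$.
\end{proposition}

\begin{proof}
For $k=\CC$ and $q=\epsilon$ of order $\ell$, this is \cite[Theorem~4.2]{SZ26}, which builds on \cite{BSa21}. The map is the transpose of Lusztig's quantum Frobenius homomorphism. That homomorphism sends the divided-power generators to divided-power generators or to zero, and it reaches all of them. It is therefore defined and surjective over $\Z[\epsilon]$. Hence $\Fr^*$ is defined over $\Z[\epsilon]$ and is injective after any base change.

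The remaining assertions are identities in torsion-free $\Z[\epsilon]$-modules, so they hold over $\Z[\epsilon]$. We conclude by base change along $\epsilon\mapsto q$.
\end{proof}

\subsection{Equivariant modules}

Let $D\subset H$ be a subalgebra with $\Delta(D)\subset H\otimes D$, and put $D^+=D\cap\ker\varepsilon$. An \emph{equivariant $D$-module} is a left $D$-module and comodule $M$ for which the action $D\otimes M\to M$ is a comodule map. We write $\Hom^H_D$ for the morphisms.

For a comodule $V$, the tensor product $M\otimes V$ is equivariant, with $D$ acting on $M$. Comodules are unions of $R$-finite subcomodules. Hence an equivariant module is the directed union of its finitely generated equivariant submodules, and each of these is a quotient of some $D\otimes V$ with $V$ finite over $R$. There is a natural isomorphism
\begin{equation}\label{eq:triv}
H\otimes_DM\cong H\otimes(M/D^+M),\qquad h\otimes m\mapsto hm_{(-1)}\otimes\overline{m_{(0)}}.
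\end{equation}
Its inverse is $h\otimes\overline m\mapsto h\ant(m_{(-1)})\otimes m_{(0)}$.

We need three theorems on Hopf algebras over a field.
\begin{itemize}
\item[(H1)] A noetherian Hopf algebra is faithfully flat over each central Hopf subalgebra \cite[Theorem~3.3]{Sc93}.
\item[(H2)] Let $D$ be a finite-dimensional coideal subalgebra of a weakly finite Hopf algebra, for example a noetherian one. Then every equivariant $D$-module is free \cite[Theorem~6.1]{Sk07}.
\item[(H3)] If $H$ is faithfully flat as a right $D$-module, then $M\mapsto M/D^+M$ is an equivalence from equivariant $D$-modules to comodules over the coalgebra $H/D^+H$ \cite{Ta79}, \cite[Theorem~2.1]{MW94}.
\end{itemize}

\section{The noetherian property}\label{sec:noeth}

This section contains the finiteness results, which hold for every value of $q$.

\subsection{The associated graded algebra}

The use of the $R$-matrix in the next proof follows Brown--Goodearl \cite{BG97}.

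\begin{proposition}\label{prop:noeth}
If $R$ is noetherian, then $A_R$ is left and right noetherian.
\end{proposition}

\begin{proof}
It suffices to treat $\gr A_R=\bigoplus_\mu\nabla(\mu)$. We first work over $\Lambda$.

Over $\Q(v)$, the comodule $\nabla(\mu+\nu)$ occurs once in $\nabla(\mu)\otimes\nabla(\nu)$, and all other constituents have smaller height. Thus multiplication in $\gr A$ is given by comodule maps
\[
m_{\mu,\nu}:\nabla(\mu)\otimes\nabla(\nu)\longrightarrow\nabla(\mu+\nu),
\]
and any comodule map between these spaces is determined by its value on $\psi_\mu\otimes\psi_\nu$. By (B2), $m_{\mu,\nu}$ is a unit multiple of the transpose of the standard embedding of a Weyl module into a tensor product of two Weyl modules. That embedding respects canonical bases \cite[27.1.7]{Lus94}, so it splits over $\Lambda$. Hence $m_{\mu,\nu}$ is surjective.

The monoid $\breve X^+$ is finitely generated. Choosing weight bases of the $\nabla(\mu)$ for its generators $\mu$, we obtain a finite generating set $\mathcal G$ of $\gr A$.

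Let $\mathcal R:\nabla(\mu)\otimes\nabla(\nu)\to\nabla(\nu)\otimes\nabla(\mu)$ be the commutativity isomorphism. It is defined over $\Lambda$ \cite[24.1.6 and 32.1.5]{Lus94}. Evaluating on $\psi_\mu\otimes\psi_\nu$ shows that $m_{\nu,\mu}\mathcal R$ is a power of $v$ times $m_{\mu,\nu}$. Hence, for $x,y\in\mathcal G$,
\begin{equation}\label{eq:comm}
xy=v^{a}yx+\sum c_{x',y'}\,y'x',\qquad a\in\Z,\quad c_{x',y'}\in\Lambda.
\end{equation}
Here $x',y'\in\mathcal G$ satisfy $h(x')=h(x)+t$ and $h(y')=h(y)-t$ for some $t>0$. The function $h$ is the height of the weight, multiplied by a sign that is fixed by the convention for $\mathcal R$.

Give $x\in\mathcal G$ the degree $c-h(x)^2$, with $c$ so large that all degrees are positive. Order each pair of generators so that $h(x)\geq h(y)$. Then $h(x')^2+h(y')^2>h(x)^2+h(y)^2$, so the sum in \eqref{eq:comm} has smaller degree than $xy$. These degrees therefore define a filtration of $\gr A_R$ whose associated graded ring is a quotient of a skew polynomial ring over $R$. Such a ring is noetherian.
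\end{proof}

\subsection{The diagonal case}

\begin{lemma}\label{lem:diag}
As an augmented algebra, $H_R$ is isomorphic to the algebra $A_R$ of the diagonal symmetric pair $(G\times G,G)$. In particular, $H_R$ is noetherian if $R$ is.
\end{lemma}

\begin{proof}
For the diagonal pair we have $\varsigma_i=\varsigma_{\tau i}$. After rescaling the Chevalley generators of the second factor by units of $\Lambda$, we get $\Ui=(\id\otimes\omega)\Delta^{\mathrm{op}}(\bU)$. The algebra map $\id\otimes\varepsilon:H\otimes H\to H$ then restricts to a bijection on the right invariant forms. Its inverse sends $h$ to the form $x\otimes y\mapsto h(x\,\ant^{-1}(\omega y))$.
\end{proof}

\subsection{Comodules of homomorphisms}\label{sec:inthom}

Let $R$ be a field or a discrete valuation ring, and let $N$ be an equivariant $A$-module. For a comodule $V$ that is free of finite rank, let $V^\vee$ be the dual for which $V\otimes V^\vee\to R$ is a comodule map. We make $\Hom_A(A\otimes V,N)$ a comodule through
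\begin{equation}\label{eq:inthom}
\Hom_A(A\otimes V,N)=V^\vee\otimes N.
\end{equation}
A linear map from a comodule $Y$ to this space is a comodule map if and only if the corresponding map $A\otimes V\otimes Y\to N$ is one. The construction is therefore functorial for equivariant maps $A\otimes V\to A\otimes V'$.

Now let $M$ be a finitely generated equivariant module that is flat over $R$. By Proposition~\ref{prop:noeth}, it has a resolution by equivariant modules $A\otimes V_i$, with each $V_i$ free of finite rank. Thus $\Hom_A(M,N)$ and the $\Ext^i_A(M,N)$ are comodules. The evaluation $M\otimes\Hom_A(M,N)\to N$ is equivariant, and the coinvariants of $\Hom_A(M,N)$ form $\Hom^H_A(M,N)$.

\section{Projectivity at roots of unity}\label{sec:root}

We now prove Theorem~\ref{thm:A}(1) for parameters of finite order.

\begin{theorem}\label{thm:root}
Let $(k,q)$ be admissible, with $q$ of finite order $\ell$. Then every finitely generated equivariant $A_k$-module is projective.
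\end{theorem}

Projectivity of a finitely presented module can be checked after a field extension. In this section we therefore assume that $k$ is algebraically closed.

\subsection{The fibre at the base point}

Put $Z=\Fr^*(k[G/K])$ and $\fm=Z^+$. The algebra $k[G]$ is faithfully flat over $k[G/K]$. By Lemma~\ref{lem:diag} and (H1), $H$ is faithfully flat over $\Fr^*(k[G])$, and hence over $Z$.

It follows from \eqref{eq:triv} that $M\mapsto M/\fm M$ is exact and faithful on equivariant $Z$-modules. Such a module $M$ has a resolution by equivariant modules of the form $Z\otimes V$, so
\begin{equation}\label{eq:tor}
\Tor_1^Z(Z/\fm,M)=0.
\end{equation}

The augmentation ideal of $k[G/K]$ generates the ideal of $K$ in $k[G]$, which is a Hopf ideal. By centrality, $\overline H=H/\fm H$ is a noetherian Hopf algebra. By exactness, $\overline A=A/\fm A$ embeds in $\overline H$ as a coideal subalgebra.

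\begin{lemma}\label{lem:finite}
The algebra $\overline A$ is finite-dimensional, and $A$ is a finitely generated $Z$-module.
\end{lemma}

For $k=\CC$ this is contained in \cite[Theorem~A]{SZ26}. The following argument works in any characteristic.

\begin{proof}
Let $a_1,\dots,a_r\in F_cA$, with $c\geq1$, have linearly independent images in $\overline A$. They lie in a finitely generated equivariant $Z$-submodule $M\subset A$. By \eqref{eq:tor}, $M_\fm$ is free over $Z_\fm$, and the $a_i$ form part of a basis. Since $Z$ is a domain, the $a_i$ are linearly independent over $Z$.

The number $d_n=\dim F_nA$ does not depend on $q$. By \eqref{eq:gr}, it is $O(n^e)$ for some $e$. Lemma~\ref{lem:weights} gives $\Fr^*(F_nk[G/K])\subset F_{\ell n}A$. Hence
\[
r\,d_n\le d_{\ell n+c}\le d_{(\ell+1)n}\qquad(n\geq c).
\]
Iterating this inequality gives $r\le(\ell+1)^e$. Thus $\overline A$ is finite-dimensional.

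Now choose the $a_i$ to lift a basis of $\overline A$. Then $A/M$ has zero fibre at $\fm$, so $A=M$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:root}}

Let $M$ be a finitely generated equivariant $A$-module. Then $M/\fm M$ is an equivariant module for the pair $\overline A\subset\overline H$. By Lemma~\ref{lem:finite} and (H2), it is free over $\overline A$.

Lifting a basis gives a map $A_\fm^r\to M_\fm$ of finitely generated $Z_\fm$-modules. It is surjective by Nakayama's lemma. By \eqref{eq:tor} its kernel vanishes modulo $\fm$, so the kernel is zero. Hence $M_\fm$ is free over $A_\fm$.

Choose an exact sequence $0\to N\to A\otimes V\to M\to0$ of equivariant modules with $\dim V<\infty$, and put $E=\Ext^1_A(M,N)$. By Section~\ref{sec:inthom}, $E$ is a cohomology group of a complex with terms $V_i^\vee\otimes N$.

Let $Z$ act on these terms through $N$. The first tensor factors of $\Delta(Z)$ are central in $H$, so each term is an equivariant $Z$-module. The differentials are $Z$-linear because $Z$ is central in $A$. Thus $E$ is an equivariant $Z$-module.

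We have $E_\fm=\Ext^1_{A_\fm}(M_\fm,N_\fm)=0$, so $E/\fm E=0$. By faithfulness, $E=0$. The sequence therefore splits over $A$, and $M$ is projective.\qed

\section{Parameters of infinite order}\label{sec:lift}

In this section we lift Theorem~\ref{thm:root} along a discrete valuation. Let $R$ be a discrete valuation ring and a $\Lambda$-algebra. Write $\pi$ for a uniformizer, $L$ for the fraction field and $\kappa$ for the residue field. We call $R$ \emph{admissible} if one of the following holds:
\begin{itemize}
\item $\operatorname{char}\kappa=0$ and $q=1$ in $\kappa$;
\item $\operatorname{char}\kappa>2$ and $q$ has finite order prime to $6$ in $\kappa$.
\end{itemize}

\subsection{Steinberg modules}

\begin{lemma}\label{lem:St}
Let $R$ be admissible, and let $Y\to Y'$ be a surjection of $R$-finite comodules. There is a nonzero comodule $T$, free of finite rank over $R$, such that the map
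\[
\Hom^H(T,Y\otimes T)\longrightarrow\Hom^H(T,Y'\otimes T)
\]
is surjective.
\end{lemma}

\begin{proof}
We work with left $\dU_R$-modules. By (W1) and (W2), the module $V_\kappa(n\rho)$ is simple for arbitrarily large even $n$. For such an $n$ put $T=V_R(n\rho)$. Let $T'$ be the dual of $T$ for which $\Hom(T,Y\otimes T)=\Hom(T\otimes T',Y)$.

Both $T$ and $T'$ have simple reductions. Hence each is generated by its highest weight vector, and also by its lowest weight vector. Comparing ranks gives
\[
T\otimes T'\cong{}^\omega V_R(n\rho)\otimes V_R(n\rho).
\]
Take $n$ so large that all $E_i^{(m)}$ and $F_i^{(m)}$ with $m>n$ act by zero on $Y$. By (W3), the map in the statement is then the map $Y_0\to Y'_0$ of zero weight spaces, which is surjective.
\end{proof}

\subsection{Lifting projectivity}

\begin{proposition}\label{prop:lift}
If $R$ is admissible, then every finitely generated equivariant $A_L$-module is projective.
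\end{proposition}

\begin{proof}
Write the module as $M_L=(A_L\otimes V_L)/N_L$, with $V_L$ a finite-dimensional comodule. Choose an $R$-finite $H_R$-subcomodule $V$ that spans $V_L$. Put
\[
A=A_R,\qquad P=A\otimes V,\qquad N=P\cap N_L,\qquad M=P/N.
\]
The equivariant modules $M$ and $N$ are flat over $R$, and they are finitely generated by Proposition~\ref{prop:noeth}. We show that $M$ is projective over $A$.

By Theorem~\ref{thm:root}, the inclusion $N/\pi N\subset P/\pi P$ has an $A$-linear retraction. As $P$ is free, the retraction lifts to some $g\in\Hom_A(P,N)$. Then
\[
\id_N=\pi f+g|_N\qquad\text{for some }f\in\End_A(N).
\]
The map $\id_N-\pi f$ need not be invertible, because $\End_A(N)$ need not be finite over $R$. We shall replace $f$ by an equivariant map.

Consider the comodule map
\[
\End_A(N)\oplus\Hom_A(P,N)\longrightarrow\End_A(N),\qquad(f',g')\longmapsto\pi f'+g'|_N.
\]
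Let $Y$ be an $R$-finite subcomodule of the source containing $(f,g)$, and let $Y'$ be its image. Choose $T$ as in Lemma~\ref{lem:St}. The element $\id_N\in Y'$ is coinvariant, so $t\mapsto\id_N\otimes t$ is a comodule map $T\to Y'\otimes T$. Lift it to a comodule map $T\to Y\otimes T$ and compose with the evaluation maps. We obtain equivariant maps
\[
\tilde f:N\otimes T\to N\otimes T,\qquad\tilde g:P\otimes T\to N\otimes T
\]
such that $\id_{N\otimes T}=\pi\tilde f+\tilde g|_{N\otimes T}$.

We claim that $\End^H_A(N\otimes T)$ is finite over $R$. Let $V'$ be an $R$-finite subcomodule that generates $N\otimes T$. Restriction to $V'$ embeds the endomorphism ring in
\[
\Hom^H(V',A\otimes V\otimes T)=\Hom^H(V'',A),
\]
where $V''$ is the tensor product of $V'$ with a dual of $V\otimes T$. By Lemma~\ref{lem:weights} over $L$, there is an $n$ such that every comodule map $V''\to A$ lands in $A\cap F_nA_L=F_nA$. This proves the claim.

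It follows that $\pi$ lies in the Jacobson radical of $\End^H_A(N\otimes T)$. Hence $\tilde g|_{N\otimes T}=\id-\pi\tilde f$ is invertible, and $M\otimes T$ is a direct summand of the free $A$-module $P\otimes T$. As an $A$-module, $M\otimes T$ is a direct sum of copies of $M$. Therefore $M$ is projective.
\end{proof}

\subsection{Choice of a valuation}

\begin{lemma}\label{lem:val}
Let $L$ be a finitely generated field of characteristic different from $2$, and let $q\in L^\times$ have infinite order. Then $L$ is the fraction field of an admissible discrete valuation ring.
\end{lemma}

\begin{proof}
A discrete valuation extends to a discrete valuation on any finitely generated field extension. We may therefore assume that $q$ generates $L$. If $q$ is transcendental over the prime field, take the valuation at $q=1$.

Otherwise $L$ is a number field. Let $\Sigma$ be the finite set of primes that divide $2$ or at which $q$ is not a unit. By the theorem of Siegel and Mahler, the equation $x+y=1$ has finitely many solutions in $\Sigma$-units; see \cite{EG15}. Hence there is a prime number $\ell\geq5$ for which $1-q^\ell$ is not a $\Sigma$-unit. Some prime $\mathfrak p\notin\Sigma$ divides $1-q^\ell$. Its residue characteristic is odd, and $q$ has order $1$ or $\ell$ modulo $\mathfrak p$.
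\end{proof}

\begin{theorem}\label{thm:proj}
Let $(k,q)$ be admissible. Every finitely generated equivariant $A_k$-module is projective, and every equivariant $A_k$-module is flat.
\end{theorem}

\begin{proof}
The second assertion follows from the first by taking directed unions. By Theorem~\ref{thm:root}, we may assume that $q$ has infinite order.

A finitely generated equivariant module is the cokernel of an equivariant map $A_k\otimes V_1\to A_k\otimes V_0$ with $V_0$ and $V_1$ finite-dimensional. It is therefore defined over a finitely generated subfield of $k$ containing $q$. Now apply Lemma~\ref{lem:val} and Proposition~\ref{prop:lift}.
\end{proof}

\section{Flatness and global dimension}\label{sec:hom}

Throughout this section, $(k,q)$ is admissible.

\subsection{Faithful flatness}

Let $Q$ be a right $H$-module and $N$ a left $A$-module. Let $A$ act on $Q\otimes N$ by $a(x\otimes n)=x\ant(a_{(1)})\otimes a_{(2)}n$. The antipode axioms show that the identity of $Q\otimes N$ induces an isomorphism $k\otimes_A(Q\otimes N)\cong Q\otimes_AN$. They also show that $Q\otimes A$ is a free $A$-module on a basis of $Q\otimes1$. Taking a free resolution of $N$, we obtain the standard identity
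\begin{equation}\label{eq:torQ}
\Tor^A_i(Q,N)\cong\Tor^A_i(k,Q\otimes N);
\end{equation}
compare \cite[Lemma~1]{Kr12}.

For $Q=H$, the map $\ant^{-1}\otimes\id$ identifies $Q\otimes N$ with the module $\widetilde N=H\otimes N$ on which $a(h\otimes n)=a_{(1)}h\otimes a_{(2)}n$. The coproduct of $H$ makes $\widetilde N$ an equivariant module.

\begin{theorem}\label{thm:ff}
The algebra $H$ is faithfully flat as a left and as a right $A$-module.
\end{theorem}

\begin{proof}
The left modules $H$ and $H/A$ are equivariant, so they are flat by Theorem~\ref{thm:proj}. Hence every right $A$-module $N'$ embeds in $N'\otimes_AH$. This proves the assertion for the left module.

For a left $A$-module $N$, the module $\widetilde N$ is flat. By \eqref{eq:torQ}, we get $\Tor_1^A(H,N)=0$ and $H\otimes_AN\cong\widetilde N/A^+\widetilde N$. By flatness, $\widetilde N$ embeds in $H\otimes_A\widetilde N$. If $N\ne0$, then \eqref{eq:triv} shows that $\widetilde N/A^+\widetilde N\neq0$.
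\end{proof}

\subsection{Global dimension}

\begin{theorem}\label{thm:gldim}
The global dimension of $A$ is $\dim S$.
\end{theorem}

\begin{proof}
Put $d=\dim S=l(w_0w_\bullet)+\operatorname{rank}\breve X$. By (B3) and the Levendorskii--Soibelman relations, $\cO[B_\theta]$ is obtained from $k$ by $d$ successive skew Laurent and Ore extensions; see \cite[Sections~3.3 and~4.5]{SZ26}. Each extension raises the projective dimension of a one-dimensional module by one \cite[Section~7.9]{MR01}. Hence the trivial $\cO[B_\theta]$-module has flat dimension $d$ on either side. By (B4), so does the trivial $A$-module.

Applying this to the diagonal pair and using Lemma~\ref{lem:diag}, we obtain a finite projective resolution $Q_\bullet$ of the trivial right $H$-module. For a left $A$-module $N$, the complex $Q_\bullet\otimes N$ resolves $N$. Its terms are direct summands of sums of copies of $\widetilde N$, so they are flat. Thus the weak dimension $n$ of $A$ is finite, and $n\geq d$.

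Choose modules with $\Tor_n^A(N',N)\neq0$. The module $N'$ embeds in $Q=N'\otimes_AH$, and the functor $\Tor^A_n(-,N)$ is left exact. By \eqref{eq:torQ}, we get $\Tor_n^A(k,Q\otimes N)\neq0$. Hence $n=d$. Since $A$ is noetherian, its global dimension equals its weak dimension.
\end{proof}

\section{Representations of the iquantum group}\label{sec:rep}

In this section we translate the preceding results into statements about $\dUi$. Linear duality exchanges finite-dimensional left and right modules, so we continue to work with comodules.

\subsection{Submodules and subcomodules}

Put $C=H/A^+H$. By \eqref{eq:vanish}, every $C$-comodule is a right $\dUi$-module.

\begin{proposition}\label{prop:dense}
Let $(k,q)$ be arbitrary, and let $V$ be a finite-dimensional $H$-comodule. Then every $\dUi$-submodule $W\subset V$ is a $C$-subcomodule.
\end{proposition}

\begin{proof}
We regard elements of $H\otimes V$ as $V$-valued functions on $\dU$. Define
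\[
j:A\otimes V\to H\otimes V,\qquad j(f)(x)=f(x_{(1)})\cdot x_{(2)}.
\]
This map is equivariant, where $A$ acts and $H$ coacts on the target through its first factor only. By \eqref{eq:vanish},
\begin{equation}\label{eq:j}
j(f)(xy)=j(f)(x)\cdot y\qquad(x\in\dU,\ y\in\dUi).
\end{equation}

The subspace $M=j^{-1}(H\otimes W)$ is an equivariant submodule of $A\otimes V$. Its image under $\varepsilon\otimes\id$ is a $C$-subcomodule of $V$, and it is contained in $W$. It remains to show that this image contains each $w\in W$ with $w=w\one_\zeta$ for some $\zeta\in X_\imath$.

Choose a lift $\lambda\in X$ of $\zeta$, and define $g\in\cO[B]\otimes W$ by
\[
g(x\one_\nu x')=\eta(x)\,\delta_{\nu,\lambda}\,w\cdot x'\qquad(x\in\bU^+(w_0w_\bullet),\ \nu\in X,\ x'\in\bU^+_\bullet).
\]
Then $(\varepsilon\otimes\id)(g)=w$. Moreover $g(uy)=g(u)\cdot y$ for all $u\in\dU^{\geq0}$, whenever $y$ lies in $\bU^+_\bullet$ or is one of the idempotents $\one_{\zeta'}$.

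The formula for $j$ also defines a left $\cO[B]$-linear automorphism $j_B$ of $\cO[B]\otimes V$. Put $b=j_B^{-1}(g)$, so that $b(u)=g(u_{(1)})\cdot\ant(u_{(2)})$. The $K_i$ with $i\in I_\bullet$ act through $X_\imath$. Hence the coproduct of an element $y$ as above involves only $\bU^+_\bullet$ and the idempotents $\one_{\zeta'}$. Therefore
\[
b(uy)=g(u_{(1)})\cdot y_{(1)}\ant(y_{(2)})\ant(u_{(2)})=\eta(y)\,b(u).
\]
By (B3), we have $b\in\cO[B_\theta]\otimes V$.

By (B4), there are $\mu\in\breve X^+$ and $f\in A\otimes V$ with $(\Gamma\otimes\id)(f)=\Gamma(\psi_\mu)b$. The restriction of $j(f)$ to $\dU^{\geq0}$ is $\Gamma(\psi_\mu)g$, which takes values in $W$. By (B1) and \eqref{eq:j}, the function $j(f)$ takes values in $W$ on all of $\dU$. Thus $f\in M$. Finally, $(\varepsilon\otimes\id)(f)=\varepsilon(\psi_\mu)w=w$.
\end{proof}

\begin{corollary}\label{cor:equiv}
Let $(k,q)$ be admissible. Then $M\mapsto M/A^+M$ is an equivalence from finitely generated equivariant modules to the $\dUi$-modules that are subquotients of finite-dimensional $H$-comodules.
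\end{corollary}

\begin{proof}
By Theorem~\ref{thm:ff} and (H3), the functor is an equivalence onto finite-dimensional $C$-comodules. Each of these is a quotient of a finite-dimensional $H$-comodule. By Proposition~\ref{prop:dense}, every subquotient as in the statement is a $C$-comodule. Applying the proposition to graphs shows that $\dUi$-linear maps between such subquotients are $C$-comodule maps.
\end{proof}

\subsection{Complete reducibility}

For $q$ of infinite order, let $\Ui_k\subset\bU_k$ be the subalgebra defined by the generators listed in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:cr}
Assume that $\operatorname{char}k\neq2$ and that $q$ has infinite order. Then every finite-dimensional comodule $V$ is semisimple over $\dUi_k$ and over $\Ui_k$.
\end{theorem}

\begin{proof}
Let $M$ be a finitely generated equivariant module. The functor $\Hom_A(M,-)$ is exact by Theorem~\ref{thm:proj}, and taking coinvariants is exact by (W1). Hence $\Hom_A^H(M,-)$ is exact, and all short exact sequences of finitely generated equivariant modules split. The assertion for $\dUi_k$ follows from Corollary~\ref{cor:equiv}.

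For $\Ui_k$ we may assume that $k$ is algebraically closed. We first note that $\dUi_k$ is generated by the idempotents $\one_\zeta$ and their products with the $B_i$, $E_j$ and $F_j$. Indeed, \cite[Corollary~6.20]{BW18} identifies $\dUi_k\one_{\overline\lambda}$ with $\dot{\mathbf P}_k\one_\lambda$, where $\dot{\mathbf P}$ is the modified parabolic subalgebra generated by all $F_i$ and the $E_j$ with $j\in I_\bullet$. A monomial in the $B_i$, $E_j$ and $F_j$ is sent to the same monomial with $F_i$ in place of $B_i$, plus terms with fewer factors $F$. As $q$ has infinite order, these monomials span $\dot{\mathbf P}_k\one_\lambda$. The claim follows by induction.

The group $\Hom(X_\imath,k^\times)$ acts on $V$ through the $X_\imath$-grading. It rescales the generators of $\Ui_k$, so it preserves the $\Ui_k$-socle of $V$. The torsion of $X_\imath$ is killed by $2$, so this group separates the elements of $X_\imath$. Hence the socle is graded, and it is a $\dUi_k$-submodule. A $\dUi_k$-stable complement has zero socle and must vanish.
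\end{proof}

\subsection{Branching rules}

The proof of the next theorem is a form of Tits' deformation argument.

\begin{theorem}\label{thm:branch}
In the setting of Theorem~\ref{thm:cr}, let $k$ be algebraically closed. There are pairwise non-isomorphic simple $\dUi_k$-modules $L_\sigma$, indexed by the irreducible representations $\sigma$ of the complex group $K$, such that $\dim L_\sigma=\dim\sigma$ and
\[
V_k(\lambda)\cong\bigoplus_\sigma L_\sigma^{\oplus m(\lambda,\sigma)}\qquad(\lambda\in X^+).
\]
Here $m(\lambda,\sigma)$ is the multiplicity of $\sigma$ in the complex irreducible $G$-module of highest weight $\lambda$.
\end{theorem}

\begin{proof}
Call a pair $(k,q)$ \emph{good} if it is as in Theorem~\ref{thm:cr}, or if $q=1$ and $\operatorname{char}k=0$. The first paragraph of the preceding proof applies to all good pairs. For the pair $(\CC,1)$ the coalgebra $C$ is $\CC[K]$, and the statement follows from Corollary~\ref{cor:equiv}.

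Let $V$ and $V'$ be finite direct sums of duals of Weyl modules. For a good pair, Corollary~\ref{cor:equiv} gives
\[
\Hom_{\dUi}(V,V')=\Hom^H(V,A\otimes V').
\]
By (W1) and \eqref{eq:gr}, the dimension of this space is the same for all good pairs.

Let $R$ be a discrete valuation ring whose two fibres are good. Enlarge $R$ so that it is complete and has algebraically closed residue field $\kappa$. The algebra $\End_{\dUi_R}(V_R)$ is a direct summand of $\End_R(V_R)$ as an $R$-module. By the equality of dimensions, its reduction is $\End_{\dUi_\kappa}(V_\kappa)$, which is a product of matrix algebras. Lifting idempotents, we find that $\End_{\dUi_R}(V_R)$ is a product of matrix algebras over $R$.

Hence the indecomposable summands of the modules $V_R$ have absolutely simple fibres, and non-isomorphic summands have non-isomorphic fibres. This gives a bijection between the simple constituents over the two fibres. It preserves dimensions and multiplicities.

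The subfield of $k$ generated by $q$ is $\Q(v)$, or $\mathbb F_p(v)$, or a number field $\Q[v]/(f)$. The rings $\Z[v]_{(p)}$ and $\Q[v]_{(f)}$ connect the last two cases to $\Q(v)$. The ring $\Q[v]_{(v-1)}$ connects $\Q(v)$ to $q=1$.
\end{proof}

\subsection{Two non-admissible examples}\label{sec:examples}

Take $S=SL_2/SO_2$, so that $B=F+q^{-1}EK^{-1}$. The element $B$ exchanges the two standard basis vectors of $V(1)$.

\begin{example}
Let $\operatorname{char}k=2$ and let $q$ have infinite order. Then $B$ acts on $V(1)$ by a nontrivial unipotent matrix, so $V(1)$ is not semisimple. Thus Theorem~\ref{thm:C}(1) fails. We deduced that statement for $\dUi_k$ from Theorem~\ref{thm:A}(1) without further use of the characteristic. Hence Theorem~\ref{thm:A}(1) fails as well.
\end{example}

\begin{example}
Let $k=\CC$ and $q=\sqrt{-1}$. On modules with odd weights, $\dUi$ acts through the commuting idivided powers $B^{(n)}$ of \cite{BeW18}. In particular,
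\[
B^{(2)}=(B^2-1)/[2],\qquad B^{(3)}=BB^{(2)}/[3].
\]
The operators $B^{(n)}$ vanish on $V(1)$ for $n\geq2$ and on $V(3)$ for $n\geq4$.

Over $\Q(v)$, the eigenvalues of $B^{(2)}$ on $V(3)$ are $0$ and $[4]$. At $q=\sqrt{-1}$ this operator is therefore nilpotent. It is nonzero, because its leading term is $F^{(2)}$. We also have $B^2=1$. Hence $V(3)$ is not semisimple, and its composition factors are among the two one-dimensional summands of $V(1)$.

The Steinberg module $V(1)$ is projective \cite{An03}. If $H$ were faithfully flat as a right $A$-module, then (H3) would make both of its summands projective as $C$-comodules. By Proposition~\ref{prop:dense}, $V(3)$ would then be semisimple. Thus Theorem~\ref{thm:A}(2) fails.
\end{example}

\begin{thebibliography}{APW91}

\bibitem[An03]{An03} H.~H. Andersen, \emph{The strong linkage principle for quantum groups at roots of 1}, J. Algebra \textbf{260} (2003), 2--15.

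\bibitem[APW91]{APW91} H.~H. Andersen, P. Polo and K. Wen, \emph{Representations of quantum algebras}, Invent. Math. \textbf{104} (1991), 1--59.

\bibitem[AW92]{AW92} H.~H. Andersen and K. Wen, \emph{Representations of quantum algebras. The mixed case}, J. Reine Angew. Math. \textbf{427} (1992), 35--50.

\bibitem[BSa21]{BSa21} H. Bao and T. Sale, \emph{Quantum symmetric pairs at roots of 1}, Adv. Math. \textbf{380} (2021).

\bibitem[BS24]{BS24} H. Bao and J. Song, \emph{Coordinate rings on symmetric spaces}, arXiv:2402.08258.

\bibitem[BW18]{BW18} H. Bao and W. Wang, \emph{Canonical bases arising from quantum symmetric pairs}, Invent. Math. \textbf{213} (2018), 1099--1177.

\bibitem[BeW18]{BeW18} C. Berman and W. Wang, \emph{Formulae of $\imath$-divided powers in $\bU_q(\mathfrak{sl}_2)$}, J. Pure Appl. Algebra \textbf{222} (2018), 2667--2702.

\bibitem[BG97]{BG97} K.~A. Brown and K.~R. Goodearl, \emph{A Hilbert basis theorem for quantum groups}, Bull. London Math. Soc. \textbf{29} (1997), 150--158.

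\bibitem[EG15]{EG15} J.-H. Evertse and K. Gy\H{o}ry, \emph{Unit equations in Diophantine number theory}, Cambridge University Press, 2015.

\bibitem[Ha75]{Ha75} W.~J. Haboush, \emph{Reductive groups are geometrically reductive}, Ann. of Math. \textbf{102} (1975), 67--83.

\bibitem[HW26]{HW26} M. Hoshino and H. Watanabe, \emph{Representation theory of quantum symmetric pairs of type AIII}, arXiv:2612.25970.

\bibitem[IBS]{IBS} \emph{Integrability, branching and specialization for quantum symmetric pairs}, arXiv:2612.50754.

\bibitem[Ja96]{Ja96} J.~C. Jantzen, \emph{Lectures on quantum groups}, American Mathematical Society, 1996.

\bibitem[Kr12]{Kr12} U. Kr\"ahmer, \emph{On the Hochschild (co)homology of quantum homogeneous spaces}, Israel J. Math. \textbf{189} (2012), 237--266.

\bibitem[Let02]{Let02} G. Letzter, \emph{Coideal subalgebras and quantum symmetric pairs}, in: New directions in Hopf algebras, MSRI Publ. \textbf{43}, 2002, 117--165.

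\bibitem[Lus94]{Lus94} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1994.

\bibitem[Lus09]{Lus09} G. Lusztig, \emph{Study of a $\mathbf Z$-form of the coordinate ring of a reductive group}, J. Amer. Math. Soc. \textbf{22} (2009), 739--769.

\bibitem[MW94]{MW94} A. Masuoka and D. Wigner, \emph{Faithful flatness of Hopf algebras}, J. Algebra \textbf{170} (1994), 156--164.

\bibitem[MR01]{MR01} J.~C. McConnell and J.~C. Robson, \emph{Noncommutative Noetherian rings}, American Mathematical Society, 2001.

\bibitem[Mu22]{Mu22} A. Mudrov, \emph{Vector bundles on quantum conjugacy classes}, arXiv:2201.04568.

\bibitem[MS99]{MS99} E.~F. M\"uller and H.-J. Schneider, \emph{Quantum homogeneous spaces with faithfully flat module structures}, Israel J. Math. \textbf{111} (1999), 157--190.

\bibitem[Ri77]{Ri77} R.~W. Richardson, \emph{Affine coset spaces of reductive algebraic groups}, Bull. London Math. Soc. \textbf{9} (1977), 38--41.

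\bibitem[Sc93]{Sc93} H.-J. Schneider, \emph{Some remarks on exact sequences of quantum groups}, Comm. Algebra \textbf{21} (1993), 3337--3357.

\bibitem[Sk07]{Sk07} S. Skryabin, \emph{Projectivity and freeness over comodule algebras}, Trans. Amer. Math. Soc. \textbf{359} (2007), 2597--2623.

\bibitem[SZ26]{SZ26} J. Song and W. Zhang, \emph{Quantum symmetric spaces at roots of 1}, arXiv:2610.25624.

\bibitem[Ta79]{Ta79} M. Takeuchi, \emph{Relative Hopf modules---equivalences and freeness criteria}, J. Algebra \textbf{60} (1979), 452--471.

\end{thebibliography}

\end{document}
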